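\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\Cont}{\mathcal{C}(M)}
\newcommand{\Diff}{\mathcal{D}}
\newcommand{\Orb}{\mathcal{O}_{\mathrm{Id}}}
\newcommand{\Comp}{\PH^{-1}_f(D)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Flag}{Flag}

\title{Fiber of Persistent Homology on continuous functions}
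\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be any continuous function on a compact connected manifold $M$, with a prescribed constant value on each boundary component, and let $D$ be its barcode, which may be infinite. When $\dim M\le 2$ and $M$ is orientable over the coefficient field, we prove that the path component of $f$ among all such functions with barcode $D$ is the uniform closure of its orbit under diffeomorphisms isotopic to the identity. This removes the Morse hypothesis from a theorem of Leygonie and Beers, and the range is optimal: the statement fails for every other manifold and field. On surfaces we also compute higher homotopy groups of the components and, for finite $D$, the weak homotopy type of the whole fiber.
\end{abstract}

\maketitle

\section{Introduction}

The persistence map $\PH$ summarises a real function by a barcode, which records when homology classes of its sublevel sets appear and disappear. What this summary forgets is measured by the fiber $\PH^{-1}(D)$ over a barcode $D$. \citet{LB} proved that, inside the space of Morse functions on a compact manifold, the path component of $f$ in its fiber is the orbit $\Orb(f)$ under pre-composition by diffeomorphisms isotopic to the identity. However, barcodes are defined for all continuous functions and are stable for the uniform norm. Does the theorem hold on this natural domain? Fibers are closed there, so the orbit must be replaced by its closure.

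We answer this question completely. Let $M$ be a compact connected smooth manifold of dimension $d\ge1$, and let $\Cont$ be the space of continuous functions with a prescribed constant value $a_j$ on each boundary component $\partial M_j$, with the uniform norm. Homology is taken over a field $\Bbbk$, and $M$ is \emph{$\Bbbk$-orientable} if it is orientable or $\Bbbk$ has characteristic $2$. Write $\Comp$ for the path component of $f$ in the fiber $\PH^{-1}(D)\subseteq\Cont$ over $D=\PH(f)$. Our main result (Theorems~\ref{thm:main} and~\ref{thm:iff}) is that
\[
\Comp=\overline{\Orb(f)}\ \text{ for every } f\in\Cont
\qquad\Longleftrightarrow\qquad
d\le 2\ \text{ and } M \text{ is $\Bbbk$-orientable}.
\]
No smoothness, tameness or genericity is assumed: $D$ may have infinitely many intervals, with repeated or dense endpoints. In the positive cases the connected components of the fiber are path connected, and every function in $\Comp$ is the limit of $f$ along a single isotopy. In every dimension $d\ge3$ the equality already fails for a Morse function $f$ with distinct critical values.

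The proof for Morse functions rests on the smooth stability theorems of Mather and Cerf, which are unavailable here. We first construct a simplification that makes barcodes finite and keeps them constant along connected subsets of a fiber (Section~\ref{sec:simp}). For finite barcodes, systems of curves then take the place of regular level sets (Section~\ref{sec:tame}). Finally a squeezing argument turns a sequence of diffeomorphisms into an isotopy (Section~\ref{sec:main}).

The topological consequences extend as well. On a $\Bbbk$-orientable surface we obtain $\pi_k(\Comp)\cong\pi_k(M)$ for $k\ge3$ and every non-constant $f$, and $\pi_2(\Comp)=0$ if $f$ has a saddle in a topological sense (Proposition~\ref{prop:groups}). For Morse fibers these formulas were derived by \citet{LB} from the work of \citet{Mak}. For finite $D$ the fiber is weakly equivalent to a space of nested subsurfaces (Proposition~\ref{prop:finite}). We do not compute the fundamental group for infinite $D$, nor classify the components when $d\ge3$.

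To our knowledge, fibers in spaces of continuous functions had been described only for finite barcodes on one-dimensional spaces: the interval \citep{Curry,LB}, the circle \citep{LB}, and trees with a generic barcode \citep{BL}. On surfaces, earlier work concerns smooth functions with controlled singularities \citep{Mak,Cat,Fes}. For fibers on simplicial complexes see \citet{LT} and, recently, \citet{HTT} and \citet{Pin}. The condition $g\in\overline{\Orb(f)}$ says that the natural pseudo-distance $\inf_\phi\|f\circ\phi-g\|$ vanishes (see \citealp{DF}), with $\phi$ isotopic to the identity. It is classical that this forces equal barcodes, and our theorem gives the converse on each component of a fiber.

\section{Simplification of continuous functions}\label{sec:simp}

Let $\Diff$ be the identity component of the diffeomorphism group of $M$, with the $C^\infty$ topology. It acts on $\Cont$ by isometries, so the orbit closures partition $\Cont$. A \emph{contour} of a function is a connected component of one of its level sets.

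We use singular homology and the open sublevel sets $F_t=\{f<t\}$. For $s<t$ the inclusion $F_s\subseteq F_t$ factors through a compact manifold, so $H_k(F_s)\to H_k(F_t)$ has finite rank $\rk_f(s,t)$; we omit $k$ from the notation. Moreover $H_k(F_t)$ is the colimit of the $H_k(F_s)$ for $s<t$. A persistence module with these two properties is a direct sum of interval modules (\citealp[Corollary~3.6]{CCS}; \citealp[Theorem~1.2]{Sch}). The intervals, or \emph{bars}, have the form $(b,e]$ or $(b,\infty)$. Taken in all degrees they form $\PH(f)$. For a Morse function this is the usual barcode with the brackets reversed.

Only finitely many bars are longer than a given $\eps>0$, so the set $E(f)$ of finite endpoints is countable. The barcode is determined by the ranks $\rk_f(s,t)$ with $s,t$ outside any countable set. From the decomposition, $r\notin E(f)$ if and only if:
\begin{itemize}
\item[(R1)] for each $t>r$, the image of $H_*(F_{r'})\to H_*(F_t)$ is the same for all $r'$ near $r$; and
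\item[(R2)] for each $s<r$, the kernel of $H_*(F_s)\to H_*(F_{r'})$ is the same for all $r'$ near $r$.
\end{itemize}
It suffices to test $s$ and $t$ close to $r$. If $\|f-g\|<\delta<(t-s)/2$, the inclusions between sublevel sets give
\begin{equation}\label{eq:sandwich}
\rk_f(s-\delta,t+\delta)\le \rk_g(s,t)\le \rk_f(s+\delta,t-\delta).
\end{equation}

\begin{proposition}\label{prop:basic}
\begin{itemize}
\item[(a)] The fibers of $\PH$ are closed and $\Diff$-invariant.
\item[(b)] If $Z$ is a connected set of functions and $\bigcup_{f\in Z}E(f)$ is countable, then $\PH$ is constant on $Z$.
\item[(c)] Let $M$ be closed and $\Bbbk$-orientable. Then $\PH(-f)$ is obtained from $\PH(f)$ by replacing each bar $(b,e]$ of degree $k$ by $(-e,-b]$ in degree $d-1-k$, and each bar $(b,\infty)$ of degree $k$ by $(-b,\infty)$ in degree $d-k$.
\end{itemize}
\end{proposition}
\begin{proof}
Invariance is clear. If $s,t\notin E(f)$, both outer terms in~\eqref{eq:sandwich} equal $\rk_f(s,t)$ once $\delta$ is small in terms of $s$, $t$ and $\PH(f)$. This gives (a) and (b). For Morse functions, (c) is the symmetry of persistence \citep{CEH}: the filtered Morse complex of $-f$ is dual to that of $f$. It extends to continuous functions by approximation, because by~\eqref{eq:sandwich} the numbers of finite and of infinite bars containing two given non-endpoints pass to uniform limits.
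\end{proof}

Fix $\eps>0$ and a compact submanifold $B\subseteq M$, possibly empty. For $p<t$ let $F_t^p$ be the union of the components of $F_t$ that meet $F_p\cup B$, and set
\[
Tf(x)=\inf\{t \mid x\in F_t^{t-\eps}\}.
\]
For $B=\emptyset$ this is the $h$-minima transform of mathematical morphology \citep{Soille}, which corresponds to trimming the merge tree (see \citealp{Perez}). Simplification of a single discrete function on a surface was studied by \citet{BLW}; here we need to control families.

Components of $F_t$ are path connected and paths are compact, so $\{Tf<t\}=F_t^{t-\eps}$. We have $f\le Tf\le f+\eps$, and $Tf=f$ on $B$. The operator $T$ preserves order and commutes with adding constants, so it is $1$-Lipschitz. It commutes with homeomorphisms preserving $B$. If $f$ oscillates by at most $\delta$ on a connected set that meets $F_t^{t-\eps}$, then this set lies in $F_{t+\delta}^{t+\delta-\eps}$. Hence $Tf$ oscillates no more than $f$ on any connected set. In particular $Tf$ is continuous, and constant on the contours of $f$.

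\begin{proposition}\label{prop:T}
Let $Z$ be a connected set of continuous functions with a prescribed constant value on each component of $B$. If $\PH$ is constant on $Z$, then it is constant on $T(Z)$.
\end{proposition}
\begin{proof}
Let $E$ consist of the common endpoints and the prescribed values. Fix a degree $k$. For $\max(p,s)<u<t$ put
\[
J_f(p,s,u,t)=\operatorname{rank}\big(H_k(F_s\cap F_u^p)\to H_k(F_t)\big).
\]
Let $f\in Z$ and $p,s,u,t\notin E$. We claim that $J_f(p',s',u',t')$ is constant near $(p,s,u,t)$.

Choose $v<u$ larger than $p$, $s$ and all prescribed values below $u$. By (R2) in degree $0$, whether two points of $F_v$ are joined in $F_{u'}$ does not depend on $u'$ near $u$. Hence $F_{s'}\cap F_{u'}^{p'}=F_{s'}\cap F_u^{p'}$. By (R1) in degree $0$ we have $F_u^{p'}=F_u^p$. The image of $H_k(F_{s'})\to H_k(F_u)$ is constant by (R1), and this map splits according to the partition of $F_u$ into $F_u^p$ and its complement. So the image of $H_k(F_{s'}\cap F_u^p)$ in $H_k(F_u)$ is constant. Finally the kernel of $H_k(F_u)\to H_k(F_{t'})$ is constant by (R2). This proves the claim.

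For $\|f-g\|<\delta$ with $\delta$ small, inclusions give
\[
J_f(p-\delta,s-\delta,u-\delta,t+\delta)\le J_g(p,s,u,t)\le J_f(p+\delta,s+\delta,u+\delta,t-\delta).
\]
Thus $f\mapsto J_f(p,s,u,t)$ is locally constant on $Z$, hence constant.

Now take $p=u-\eps$. We have $\{Tf<s\}\subseteq F_s\cap F_u^p\subseteq\{Tf<u\}$, and $H_k(\{Tf<t\})$ injects into $H_k(F_t)$. Therefore, for $f,g\in Z$,
\[
\rk_{Tf}(s,t)\le J_f(p,s,u,t)=J_g(p,s,u,t)\le \rk_{Tg}(u,t).
\]
If also $s\notin E(Tg)$, letting $u$ decrease to $s$ through values with $u,u-\eps\notin E$ gives $\rk_{Tf}(s,t)\le\rk_{Tg}(s,t)$. By symmetry the ranks agree for $s,t$ outside a countable set.
\end{proof}

\begin{proposition}\label{prop:S}
Let $d\le2$, let $M$ be $\Bbbk$-orientable and let $\eps>0$. There is a $1$-Lipschitz $\Diff$-equivariant map $S:\Cont\to\Cont$ such that:
\begin{itemize}
\item[(a)] $\|Sf-f\|\le\eps$, and $Sf$ is constant on each contour of $f$;
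\item[(b)] for every connected subset $Z$ of a fiber, $\bigcup_{f\in Z}E(Sf)$ is finite.
\end{itemize}
\end{proposition}
\begin{proof}
Take $B=\partial M$. Set $Sf=Tf$ if $d=1$, and $Sf=-T(-Tf)$ if $d=2$. Only (b) remains to be proved. We use that submodules and quotients of a module with finitely many bars have finitely many bars \citep[Theorem~4.2]{BaL}.

In any dimension $Tf$ has finitely many bars of degree $0$. Indeed $H_0(F_t^{t-\eps})$ is a quotient of the sum of $H_0(B\cap F_t)$ and the image of $H_0(F_{t-\eps})\to H_0(F_t)$. The first module has one bar for each component of $B$, and the second has one for each degree $0$ bar of $f$ longer than $\eps$. If $d=1$ there is at most one other bar, and Proposition~\ref{prop:T} concludes.

Let $d=2$. Cap the boundary circles with discs to get a closed $\Bbbk$-orientable surface $\hat M$, and extend $f$ by the constants $a_j$ to $\hat f$. We claim that $E(\hat f)\subseteq E(f)\cup\{a_j\}$. Assume $\partial M\neq\emptyset$, let $r$ lie outside the latter set, and let $A$ be the union of the circles with $a_j<r$. For $s$ near $r$, the Mayer--Vietoris sequence gives
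\[
H_0(\hat F_s)=H_0(F_s),\qquad H_1(\hat F_s)=\coker\iota_s,\qquad H_2(\hat F_s)=\ker\iota_s,
\]
where $\iota_s:H_1(A)\to H_1(F_s)$. By (R2), $\ker\iota_s$ is constant near $r$. The image and the kernel of $H_1(\hat F_s)\to H_1(\hat F_t)$ are the projections of those of $H_1(F_s)\to H_1(F_t)$. So $\hat f$ satisfies (R1) and (R2) at $r$, as claimed. By Proposition~\ref{prop:basic}(b), $\PH(\hat f)$ is the same for all $f\in Z$.

Define $T$ and $S$ on $\hat M$ with $B$ the union of the discs. Applying Propositions~\ref{prop:T} and~\ref{prop:basic}(c) twice each shows that $\PH(S\hat f)$ is the same for all $f\in Z$. This barcode is finite. Indeed $h=-T\hat f$ has finitely many bars of degree $1$ by duality. So has $Th$, whose persistence module is a submodule of that of $h$. Also $Th$ has finitely many bars of degree $0$ and one of degree $2$. By duality $S\hat f=-Th$ has finitely many bars.

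Finally, $S\hat f$ is the extension of $Sf$ by the constants $a_j$. If $[s,t)$ avoids the finite set $E(S\hat f)\cup\{a_j\}$, excision gives $H_*(\{Sf<t\},\{Sf<s\})=0$. Hence this set contains $E(Sf)$.
\end{proof}

\section{Stability of functions with finite barcodes}\label{sec:tame}

In this section and the next, $d\le2$ and $M$ is $\Bbbk$-orientable. A \emph{domain} is a compact codimension $0$ submanifold $N\subseteq M$, possibly empty, whose frontier $\Fr N$ is a closed hypersurface disjoint from $\partial M$. Interiors are taken in $M$, and $N\Subset N'$ means $N\subseteq\Int N'$.

Let $C=\{c_1<\dots<c_n\}$ be a finite set containing the $a_j$. Its \emph{mesh} is $\max_i(c_{i+1}-c_i)$. We call $f\in\Cont$ \emph{$C$-tame} if $E(f)\subseteq C$. A \emph{window} is a bounded interval $(p,q)$ disjoint from $C$. For $C$-tame $f$ and $p<s<t\le q$, the inclusion $F_s\subseteq F_t$ is a homology isomorphism. The level sets of $f$ can still be wild, and the next definition replaces them.

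\begin{definition}
A \emph{cut} of a $C$-tame function $f$ in a window $(p,q)$ is a domain $N$ such that $\{f\le p\}\subseteq\Int N$, $N\subseteq F_q$, and $H_*(N)\to H_*(F_q)$ is an isomorphism.
\end{definition}

The first condition gives $F_s\subseteq N$ for some $s>p$. So the map in the third condition is always onto, and that condition only asks for equal Betti numbers. A cut in a smaller window is a cut in $(p,q)$.

\begin{proposition}\label{prop:cuts}
Let $f$ be $C$-tame and let $(p,q)$ be a window.
\begin{itemize}
\item[(a)] There is a cut of $f$ in $(p,q)$.
\item[(b)] If $N\Subset N'$ are two such cuts, then $N'$ is the union of $N$ and an outer collar of $\Fr N$.
\item[(c)] Any two chains $N_1\Subset\dots\Subset N_m$ of such cuts, of the same length, are related by an isotopy with compact support in $f^{-1}(p,q)$.
\item[(d)] A cut of $f$ in $(p,q)$ is also one for every $C$-tame function close enough to $f$.
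\end{itemize}
\end{proposition}
\begin{proof}
(a) Fix $s\in(p,q)$. A regular sublevel set of a smooth approximation of $f$ gives a domain $N\subseteq F_q$ with $\{f\le s\}\subseteq\Int N$. Choose such a domain with the fewest frontier components. Then every component of $N$ meets $\{f\le s\}$, and every component of $M\setminus\Int N$ meets $\{f\ge q\}$. Otherwise we could delete or add the offending component. Its frontier is non-empty, since $F_s=\emptyset$ and $F_q=M$ cannot both hold.

For $s'$ slightly above $s$ we have $F_{s'}\subseteq N$, and $H_0(F_{s'})\to H_0(N)$ is onto. Hence $H_0(N)\to H_0(F_q)$ is injective. The manifold $F_q\setminus\Int N$ has no compact component, so $H_k(F_q,N)=0$ for $k\ge2$. This gives injectivity in positive degrees.

(b) Let $P$ be a component of $N'\setminus\Int N$ and put $\partial_-P=P\cap\Fr N$. It lies in $f^{-1}(p,q)$, so it misses $\partial M$, and $H_*(P,\partial_-P)=0$ by excision. Degree $0$ gives $\partial_-P\ne\emptyset$. Degree $d$ and $\Bbbk$-orientability give $\partial_-P\neq\partial P$. Also $\chi(P)=\chi(\partial_-P)$. So $P$ is an arc or an annulus, with exactly one end on $\Fr N$.

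(c) Apply (a) in a small window $(p,p')$ to get a cut $N_0$ interior to the first term of both chains. By (b), each chain has the form $N_l=N_0\cup(\Fr N_0\times[0,l])$ for an outer collar $\Fr N_0\times[0,m]\subseteq f^{-1}(p,q)$. Now use the uniqueness of collars.

(d) The two inclusions are open conditions by compactness. The Betti numbers of the sublevel sets in the window are locally constant among $C$-tame functions, by~\eqref{eq:sandwich}.
\end{proof}

A $C$-tame function satisfies $c_1\le f\le c_n$. Indeed $F_{c_1}$ has zero homology, so it is empty. For large $q$, the whole of $M$ is a cut in $(c_n,q)$, and by (c) it is the only one. Applying (a) in $(c_n,c_n+\eta)$ gives $f<c_n+\eta$ for every $\eta>0$.

A \emph{flag} of $f$ relative to $C$ is a tuple $\bN=(N_1,\dots,N_{n-1})$, where $N_i$ is a cut in $(c_i,c_{i+1})$. With $N_0=\emptyset$ and $N_n=M$ we have $N_{i-1}\Subset N_i$. The \emph{frontier} of the flag is $\Gamma=\bigcup_i\Fr N_i$, and its \emph{pieces} are the components of the domains $N_i\setminus\Int N_{i-1}$. With the convention $c_0=c_1$ and $c_{n+1}=c_n$,
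\begin{equation}\label{eq:piece}
c_{i-1}\le f\le c_{i+1}\quad\text{on } N_i\setminus\Int N_{i-1}.
\end{equation}

\begin{proposition}\label{prop:stability}
If $f$ is $C$-tame, then every $C$-tame function $g$ close enough to $f$ lies in $\overline{\Orb(f)}$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:cuts}(d) we may assume that $f$ and $g$ share a flag $\bN$. Divide each $(c_i,c_{i+1})$ into $m$ equal parts to get a finer set $C'$. Replace each $N_i$ by a chain of $m$ slight thickenings, all of which are cuts in $(c_i,c_{i+1})$ for both functions, and call the result $\bN'$. By Proposition~\ref{prop:cuts}(c), a flag of $f$ relative to $C'$ is carried to $\bN'$ by an element of $\Diff$, and likewise for $g$. So for some $\phi\in\Diff$ the functions $f\circ\phi$ and $g$ share a flag relative to $C'$. By~\eqref{eq:piece}, $\|f\circ\phi-g\|\le2(c_n-c_1)/m$, and $m$ is arbitrary.
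\end{proof}

Let $Z$ be a connected subset of a fiber and let $\mu>0$. A \emph{frame of size $\mu$} for $Z$ is a pair $(S,C)$, where $S$ is given by Proposition~\ref{prop:S} with $\eps=\mu$, the set $C$ has mesh at most $\mu$, and all functions in $S(Z)$ are $C$-tame. Frames exist by that proposition. For $f,g\in Z$, inequality~\eqref{eq:piece} gives:
\begin{equation}\label{eq:frame}
\begin{gathered}
f\text{ oscillates by at most $4\mu$ on each piece of a flag of } Sf;\\
\|f-g\|\le4\mu\ \text{ whenever $Sf$ and $Sg$ share a flag}.
\end{gathered}
\end{equation}

\section{Covering the fiber with limits of isotopies}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $d\le2$ and let $M$ be $\Bbbk$-orientable. For $f,g\in\Cont$ and $D=\PH(f)$, the following are equivalent:
\begin{itemize}
\item[(i)] $g$ lies in the path component $\Comp$;
\item[(ii)] $g$ lies in the connected component of $f$ in $\PH^{-1}(D)$;
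\item[(iii)] $g\in\overline{\Orb(f)}$;
\item[(iv)] there is a path $(\phi_t)_{t\ge0}$ in $\Diff$ with $\phi_0=\Id$ such that $f\circ\phi_t\to g$ uniformly as $t\to\infty$.
\end{itemize}
\end{theorem}

The implication (iii)$\Rightarrow$(iv) needs two preparations. The first is a form of the movability of continua in surfaces, an idea going back to \citet{Borsuk}.

\begin{proposition}\label{prop:tight}
Let $K$ be a contour of $g\in\Cont$ and let $U\neq M$ be an open neighborhood of $K$. There is a domain $V\subseteq U$ with $K\subseteq\Int V$ such that any compact $L\subseteq\Int V$ can be moved into any neighborhood $U'$ of $K$ by an isotopy supported in $V$.
\end{proposition}
\begin{proof}
The contour $K$ contains every boundary component that it meets. Shrink $U$ so that it misses the others. Then $K$ has arbitrarily small neighborhoods that are connected domains. If $d=1$, any one of them in $U$ is an arc and works.

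Let $d=2$. Among these neighborhoods in $U$, choose $V$ with the largest Euler characteristic and, subject to that, the most boundary circles. Let $V''\Subset V$ be another one, contained in $U'$. Let $V'\Subset V$ be the union of $V''$ and the disc components of $V\setminus\Int V''$. The remaining components meet $V'$ and have $\chi\le0$. Maximality of $\chi(V)$ forces them to be annuli or M\"obius bands, and $\chi(V')=\chi(V)$. A M\"obius band, or an annulus with both ends on $V'$, would give $V'$ more boundary circles than $V$. So $V$ is $V'$ with an outer collar, and we can first move $L$ into $\Int V'$.

Since $V'\neq M$, the open set $\Int V'\setminus L$ is non-empty. An isotopy supported in the connected surface $\Int V'$ moves the finitely many added discs into this set. Its inverse moves $L$ off the discs, hence into $V''$.
\end{proof}

For a diffeomorphism $\psi$ put $|\psi|_g=\|g\circ\psi-g\|$. Then $|\psi\psi'|_g\le|\psi|_g+|\psi'|_g$, and $|\psi|_g$ is at most the oscillation of $g$ on the support of $\psi$.

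\begin{proposition}\label{prop:squeeze}
Let $g\in\Cont$ be non-constant and let $\eps>0$. There is $\lambda\in(0,\eps)$ with the following property. Suppose that $\psi\in\Diff$ is the identity near a closed hypersurface $\Gamma\subseteq M\setminus\partial M$, and that $g$ oscillates by at most $\lambda$ on each component of $M\setminus\Gamma$. Then for every $\eta\in(0,\eps)$ there is a path $(\psi_t)_{0\le t\le1}$ in $\Diff$ with $\psi_0=\psi$, $|\psi_t|_g\le3\eps$ and $|\psi_1|_g\le\eta$.
\end{proposition}
\begin{proof}
For each contour $K$ choose $V_K$ as in Proposition~\ref{prop:tight}, with $g$ oscillating by at most $\eps$ on $V_K$. There is $\lambda\in(0,\eps)$ such that every continuum on which $g$ oscillates by at most $\lambda$ lies in some $\Int V_K$. Otherwise a sequence of counterexamples, with oscillation tending to $0$, would have a Hausdorff limit contained in a contour $K$, and would eventually lie in $\Int V_K$.

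The map $\psi$ preserves each component of $M\setminus\Gamma$. Write $\psi=\psi^1\cdots\psi^m$, where $\psi^j$ equals $\psi$ on the $j$-th component and is the identity elsewhere. The support of $\psi^j$ lies in some $\Int V_K$. Conjugating by the isotopy of Proposition~\ref{prop:tight} joins $\psi^j$, through diffeomorphisms $\psi^j_t$ supported in $V_K$, to a diffeomorphism $\tilde\psi^j$ supported so close to $K$ that $|\tilde\psi^j|_g\le\eta/m$. Deform the factors one at a time. At every moment
\[
|\tilde\psi^1\cdots\tilde\psi^{j-1}\,\psi^j_t\,\psi^{j+1}\cdots\psi^m|_g\le\eta+\eps+\lambda\le3\eps,
\]
because $\psi^{j+1}\cdots\psi^m$ preserves each component of $M\setminus\Gamma$. At the end the bound is $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:basic}(a) gives (iv)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii). Let $Z$ be the connected component and let $(S,C)$ be a frame of size $\mu$ for it. By Proposition~\ref{prop:stability}, the orbit closures partition the connected set $S(Z)$ into open subsets. Hence $Sg\in\overline{\Orb(Sf)}$, so $\inf_{\phi\in\Diff}\|f\circ\phi-g\|\le2\mu$. Now let $\mu\to0$.

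(iii)$\Rightarrow$(iv). If $g$ is constant then $f=g$, so assume it is not. Put $\err(\phi)=\|f\circ\phi-g\|$, and call $Y\subseteq\Diff$ \emph{deep} if $\inf_Y\err=0$. We claim that, for every $\eps>0$, a deep set $Y$ meets a deep path component of $\{\err<4\eps\}$.

Take $\lambda$ from Proposition~\ref{prop:squeeze}. The set $\overline{\Orb(f)}$ is connected and lies in a fiber, so it has a frame $(S,C)$ of size $\mu=\lambda/4$. Let $\bN$ be a flag of $Sg$, with frontier $\Gamma$. Choose $\phi_l\in Y$ with $\err(\phi_l)<\eps$ and $\err(\phi_l)\to0$. Then $(Sf)\circ\phi_l\to Sg$. By Proposition~\ref{prop:cuts}(d) we may assume that every $\phi_l(\bN)$ is a flag of $Sf$.

Call two of the $\phi_l$ equivalent if they agree near $\Gamma$ after one of them is post-composed with an isotopy compactly supported in $W=(Sf)^{-1}(\R\setminus C)$. There are finitely many classes. Indeed, by Proposition~\ref{prop:cuts}(c), such isotopies carry all the $\phi_l(\bN)$ to one flag, with frontier $\Gamma'$ say. As $\dim\Gamma\le1$, there are finitely many isotopy classes of diffeomorphisms $\Gamma\to\Gamma'$. Two maps inducing the same class are equivalent, by isotopy extension and uniqueness of tubular neighborhoods, since both respect the sides of the frontiers. Passing to a subsequence, we assume that all the $\phi_l$ are equivalent.

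Fix $l$, and let $(\alpha_t)$ be an isotopy supported in $W$ such that $\psi=\phi_l^{-1}\alpha_1\phi_1$ is the identity near $\Gamma$. Each $\alpha_t$ preserves the sets $(Sf)^{-1}(c_i,c_{i+1})$, so $|\alpha_t|_f\le3\mu$. Hence the path $\alpha_t\phi_1$ joins $\phi_1$ to $\phi_l\psi$ within $\{\err<2\eps\}$. By~\eqref{eq:frame}, Proposition~\ref{prop:squeeze} applies to $\psi$. We continue along $\phi_l\psi_t$, where
\[
\err(\phi_l\psi_t)\le\err(\phi_l)+|\psi_t|_g<4\eps,\qquad \err(\phi_l\psi_1)\le\err(\phi_l)+\eta .
\]
Since $l$ and $\eta$ are arbitrary, the path component of $\phi_1$ in $\{\err<4\eps\}$ is deep. This proves the claim.

By (iii), $Y_0=\Diff$ is deep. Inductively the claim gives a deep path component $Y_k$ of $\{\err<1/k\}$ that meets $Y_{k-1}$, and is therefore contained in it. Choose a point in each $Y_k$, beginning with $\Id\in Y_0$, and join it to the next one inside $Y_k$. The concatenation is the required path.
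\end{proof}

\section{Homotopy properties of the fiber}

In this section $M$ is a $\Bbbk$-orientable surface. Chains of domains carry the $C^\infty$ topology on their frontiers. We use the following known facts.
\begin{itemize}
\item[(F1)] The action of $\Diff$ on chains has local cross-sections, since a nearby frontier is a graph in a tubular neighborhood. So the orbits are the path components, and equivariant maps onto an orbit are locally trivial \citep[Theorem~A]{Palais}.
\item[(F2)] The group of diffeomorphisms of a compact connected surface that fix its non-empty boundary pointwise has contractible components. The space of unparametrised essential simple closed curves in an open annulus is weakly contractible. The group $\Diff$ is homotopy equivalent to $\mathrm{SO}(3)$ for the sphere and the projective plane, and to a point, a circle or a torus otherwise \citep{Smale,EE,ES,Gramain}.
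\item[(F3)] The projection from an open subset of a product to one factor is a Serre microfibration. If all its fibers are weakly contractible, then it is a Serre fibration \citep[Lemma~2.2]{Weiss}, hence a weak equivalence.
\end{itemize}

\begin{proposition}\label{prop:pairs}
The space of pairs $(f,\bN)$, with $f$ a $C$-tame function and $\bN$ a flag of $f$, projects to the space of $C$-tame functions by a Serre fibration with weakly contractible fibers.
\end{proposition}
\begin{proof}
As in Proposition~\ref{prop:cuts}(d), the pairs form an open subset of the product. A fiber is a product of spaces of cuts. A compact family of cuts lies strictly between two cuts $N^-\Subset N^+$, taken in small windows at the two ends. By Proposition~\ref{prop:cuts}(b), a cut strictly between them amounts to one essential curve in each annulus of $N^+\setminus\Int N^-$. So the family is null-homotopic by (F2), and (F3) applies.
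\end{proof}

Call a contour $K$ a \emph{saddle} if every sufficiently small connected domain containing $K$ in its interior has negative Euler characteristic. The contour through an index $1$ critical point of a Morse function is a saddle, because it is a neighborhood retract with first Betti number at least $2$.

For Morse functions, $\phi\mapsto f\circ\phi$ is a principal fibration over the component \citep{Mak,LB}. In general it retains an approximate lifting property, in the spirit of \citet{CD}. An \emph{$\eps$-lift} of a continuous family $(g_z)$ in $\Comp$ is a continuous family $(\phi_z)$ in $\Diff$ with $\|f\circ\phi_z-g_z\|<\eps$ for all $z$.

\begin{proposition}\label{prop:lift}
Let $f\in\Cont$ be non-constant. For every $\eps>0$ there is $\delta>0$ such that:
\begin{itemize}
\item[(a)] for any cube $Q$ and any map $Q\times[0,1]\to\Comp$, every $\delta$-lift over $Q\times\{0\}$ extends to an $\eps$-lift;
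\item[(b)] for $k\ge2$, every map $\mathbb S^k\to\{\phi\in\Diff\mid|\phi|_f<\delta\}$ is null-homotopic in $\{\phi\in\Diff\mid|\phi|_f<\eps\}$. If $f$ has a saddle, this also holds for $k=1$.
\end{itemize}
\end{proposition}
\begin{proof}
Take a frame $(S,C)$ of size $\mu$ for $\Comp$, with $4\mu$ smaller than $\eps$ and than the oscillation of $f$. Let $\bN$ be a flag of $Sf$. Its frontier $\Gamma$ is non-empty by~\eqref{eq:frame}. Choose $\delta$ so that $\bN$ is a flag of every $C$-tame function within $\delta$ of $Sf$. For $g\in\Comp$ and $\phi\in\Diff$ we then have
\begin{equation}\label{eq:lift}
\|f\circ\phi-g\|<\delta\ \Longrightarrow\ \phi^{-1}(\bN)\text{ is a flag of }Sg\ \Longrightarrow\ \|f\circ\phi-g\|<\eps .
\end{equation}

(a) The flags $\phi_z^{-1}(\bN)$ over $Q\times\{0\}$ extend to flags of $Sg_z$ over $Q\times[0,1]$ by Proposition~\ref{prop:pairs}. Lift these through $\phi\mapsto\phi^{-1}(\bN)$ by (F1), and use~\eqref{eq:lift}.

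(b) By~\eqref{eq:lift} the inclusion factors through the set of $\phi$ such that $\phi^{-1}(\bN)$ is a flag of $Sf$. This set fibers over the weakly contractible space of flags of $Sf$, so it is weakly equivalent to the stabiliser $\mathcal G\subseteq\Diff$ of $\bN$. Restriction to the circles of $\Gamma\cup\partial M$ is a fibration from $\mathcal G$ to their diffeomorphism group. Its fiber has weakly contractible components, by (F2) applied to the pieces. Hence $\pi_k(\mathcal G)=0$ for $k\ge2$, and a class in $\pi_1(\mathcal G)$ is determined by the number of turns it makes on each circle.

Suppose that $f$ has a saddle $K$. Include the value of $Sf$ on $K$ in $C$, so that $K$ is interior to a piece. For small $\mu$ this piece lies in any prescribed neighborhood of $K$, by~\eqref{eq:frame} and the Hausdorff limit argument of Proposition~\ref{prop:squeeze}. So we may assume that it has $\chi<0$. On any piece $P$ with $\chi(P)<0$, a loop in $\mathcal G$ drags a boundary point along a central element of the non-abelian free group $\pi_1(P)$. Thus the circles of $\partial P$ do not turn. The two ends of an annulus turn equally, and discs and M\"obius bands have only one boundary circle. As $M$ is connected, no circle turns, and $\pi_1(\mathcal G)=0$.
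\end{proof}

\begin{proposition}\label{prop:groups}
Let $f\in\Cont$ be non-constant, with barcode $D$. Then $\pi_k(\Comp)\cong\pi_k(M)$ for all $k\ge3$. If $f$ has a saddle, then $\pi_2(\Comp)=0$.
\end{proposition}
\begin{proof}
Let $\mathcal P$ be the space of paths $\phi:[0,\infty)\to\Diff$ such that $t\mapsto f\circ\phi_t$ extends continuously to $[0,\infty]$. We use the compact-open topology on $\phi$ together with the uniform topology on this extension. Stopping paths at time $s\in[0,\infty]$ deformation retracts $\mathcal P$ onto $\Diff$.

The limit map $\mathcal P\to\Comp$ is a Serre fibration. Indeed, given $g:Q\times[0,1]\to\Comp$, a lift is a map $\phi:Q\times[0,1]\times[0,\infty)\to\Diff$ whose error $\sup_z\|f\circ\phi_{z,t}-g_z\|$ tends to $0$ as $t\to\infty$. Suppose it is given over $Q\times\{0\}$. Extend it first over $Q\times[0,1]\times\{j\}$ for each integer $j\ge0$. Then extend it over $Q\times[0,1]\times[j,j+1]$, where it is prescribed on $Q$ times three sides of a square. Both problems are of the type in Proposition~\ref{prop:lift}(a), so they can be solved with errors tending to $0$ as $j\to\infty$.

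Let $\Phi$ be the fiber over $f$. Let $k\ge2$, or $k\ge1$ if $f$ has a saddle. A $k$-sphere in $\Phi$ is a map $\phi:\mathbb S^k\times[0,\infty)\to\Diff$ with $\sup_z|\phi_{z,t}|_f\to0$. For large $j$, Proposition~\ref{prop:lift}(b) in degrees $k$ and $k+1$ extends it over $\mathbb D^{k+1}\times\{j\}$ and then over $\mathbb D^{k+1}\times[j,j+1]$, with errors tending to $0$. The remaining initial cylinder retracts onto the part already filled. Hence $\pi_k(\Phi)=0$.

The long exact sequence now gives $\pi_k(\Diff)\cong\pi_k(\Comp)$ for $k\ge3$, and for $k=2$ if $f$ has a saddle. We conclude by (F2), since $\pi_2(\mathrm{SO}(3))=0$ and $\pi_k(\mathrm{SO}(3))\cong\pi_k(\mathbb S^2)$ for $k\ge3$.
\end{proof}

Now let $D$ be finite, and let $C=\{c_1<\dots<c_n\}$ consist of its finite endpoints and the $a_j$. Let $\Flag(D)$ be the space of chains of domains $\emptyset=N_0\Subset\dots\Subset N_n=M$ such that $\partial M_j\subseteq N_i\setminus N_{i-1}$ when $a_j=c_i$, and such that the filtration in which $N_i$ appears at time $c_i$ has barcode $D$.

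\begin{proposition}\label{prop:finite}
For finite $D$, the fiber $\PH^{-1}(D)$ is weakly equivalent to $\Flag(D)$. In particular its components correspond bijectively to the isotopy classes of chains in $\Flag(D)$.
\end{proposition}
\begin{proof}
The pairs $(f,\bN)$ with $\bN$ a flag of $f\in\PH^{-1}(D)$ form an open subset of $\PH^{-1}(D)\times\Flag(D)$. The first projection is a weak equivalence by Proposition~\ref{prop:pairs}. By (F3) it remains to show that the space $X_\bN$ of functions with barcode $D$ and flag $\bN$ is weakly contractible.

Choose thin disjoint bicollars of the $\Fr N_i$. Let $h$ increase linearly from $c_i$ to $c_{i+1}$ across the $i$-th bicollar, and equal $c_i$ on the rest of $N_i\setminus N_{i-1}$. Then $h\in X_\bN$.

Given a compact family in $X_\bN$, choose the bicollars and $\delta>0$ so small that every $f$ in the family satisfies $f>c_i+\delta$ outside $N_i$, $f<c_{i+1}-\delta$ on $N_i$, and both inequalities on the $i$-th bicollar. Let $\theta:[c_1,c_n]\to[c_1,c_n]$ fix each $c_i$, send $[c_i+\delta,c_{i+1}-\delta]$ to its midpoint, and be affine in between. Move linearly from $f$ to $\theta\circ f$, and then linearly to $h$.

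For a function $g$ on this path and $s\in(c_i,c_{i+1}]$, the set $\{g<s\}$ is either some $F_{s'}$ with $s'\in(c_i,c_{i+1}]$, or the interior of a copy of $N_i$ with its frontier displaced along the bicollar. In both cases its inclusion in $F_{c_{i+1}}$ is a homology isomorphism, so $\PH(g)=D$. Also $g<c_{i+1}$ on $N_i$ and $g>c_i$ off $\Int N_i$. Thus the path stays in $X_\bN$, and it contracts the family to $h$.
\end{proof}

\begin{corollary}
Let $M$ be closed and orientable, and let $D$ be finite with pairwise distinct finite endpoints. Then the inclusion into $\PH^{-1}(D)$ of the space of Morse functions with barcode $D$, with its $C^\infty$ topology, is a weak equivalence.
\end{corollary}
\begin{proof}
Let $m_i=(c_i+c_{i+1})/2$. The sets $\{f\le m_i\}$ form a flag of a Morse function $f$ with barcode $D$. By the previous proof it suffices to show that the resulting map to $\Flag(D)$ is a weak equivalence. It is locally trivial by (F1).

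For $\bN\in\Flag(D)$, each $H_*(N_i,N_{i-1})$ is one-dimensional. So $N_i\setminus\Int N_{i-1}$ consists of product annuli and one disc or pair of pants. After standardising functions on collars, the fiber over $\bN$ is weakly equivalent to a product over the pieces. Each factor is the space of Morse functions with given boundary values and either no critical point (on an annulus) or a single one with given value.

Any two functions in a factor differ by a diffeomorphism of the piece. Its isotopy class is determined by its action on the orientation and on the set of boundary circles, and contains a symmetry of the standard height function. So each factor is a single orbit under isotopies. These orbits are contractible by \citet[Theorems~1.5 and~1.9]{Mak}.
\end{proof}

\begin{remark}
For such $M$ and $D$, the homotopy types found by \citet{LB} are therefore also the weak homotopy types of the continuous fibers. Proposition~\ref{prop:finite} handles repeated endpoints as well. For instance, let $D$ come from a Morse function on a closed surface with $p$ minima at height $0$, $q$ maxima at height $2$, and at least one saddle, all saddles being at height $1$. A chain is in $\Flag(D)$ exactly when $N_1$ consists of $p$ discs and $M\setminus\Int N_2$ of $q$ discs. So the fiber is weakly equivalent to the space of configurations in $M$ of $p$ points of one colour and $q$ of another.
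\end{remark}

\section{Fiber of Persistent Homology in higher dimensions and on non-orientable surfaces}

Both hypotheses of Theorem~\ref{thm:main} serve in Proposition~\ref{prop:cuts}(b), which says that a homologically trivial cobordism is a product. When one of them fails, we can place a non-product cobordism on a plateau and change its height without changing the barcode.

\begin{proposition}\label{prop:high}
Let $d\ge3$. There is a $C^\infty$-continuous path of smooth functions in $\Cont$ with constant barcode, which starts at a Morse function with distinct critical values and contains a segment $(f_u)_{0\le u\le1}$ satisfying
\[
\|f_u\circ\phi-f_v\|\ge|u-v|\qquad\text{for every homeomorphism $\phi$ of $M$.}
\]
\end{proposition}
\begin{proof}
After adding a constant we may assume that all $a_j>9$. Extend the standard function on a genus two handlebody in a ball to a Morse function $h\in\Cont$ with distinct critical values. We arrange that its critical values up to $9$ are $0,1,3$, with indices $0,1,1$. Put $W_t=\{h<t\}$. For $3<t\le9$ the set $W_t$ is homotopy equivalent to a wedge of two circles. Its fundamental group is free on $x,y$, where $x$ is the core of $\{h\le2\}\cong\mathbb S^1\times\mathbb D^{d-1}$.

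Let $w=y^2xy^{-1}x^{-1}$. As $d\ge3$, the core extends to an embedded wedge of two circles in $W_4$ representing $x$ and $w$. Let $N\subseteq W_4$ be a smooth regular neighborhood of it. By uniqueness of tubular neighborhoods of the core, we can isotope $N$ in $W_4$ so that $\{h\le2\}\Subset N$. The inclusion $N\subseteq W_4$ is a homology isomorphism, since $w$ is homologous to $y$. It is not onto on $\pi_1$: the surjection onto the symmetric group given by $x\mapsto(1\,2)$, $y\mapsto(1\,2\,3)$ kills $w$.

Let $\theta:\R\to\R$ be smooth, equal to the identity outside $[\frac32,\frac92]$, equal to $3$ on $[2,4]$, and strictly increasing off $[2,4]$. The segment from $h$ to $f_0=\theta\circ h$ only reparametrises the sublevel sets between critical values, so it has constant barcode.

Let $\kappa:\R\to[0,1]$ be smooth with $\kappa'>-1$, equal to $1$ on $(-\infty,5]$ and to $0$ on $[7,\infty)$. Let $\beta$ be a smooth function that vanishes on $N$, increases strictly from $0$ to $1$ as a function of the coordinate of an outer collar of $N$ in $W_4$, and equals $\kappa\circ h$ elsewhere. Set $f_u=f_0+u\beta$. The set $\{f_u<s\}$ equals:
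\begin{itemize}
\item $\{f_0<s\}$ for $s\le3$;
\item $N$ with an open collar for $3<s\le3+u$;
\item some $W_{s'}$ with $4<s'\le7$ for $3+u<s\le7$, and $W_s$ for $s\ge7$.
\end{itemize}
Hence $\PH(f_u)=\PH(h)$.

Suppose that $\|f_u\circ\phi-f_v\|<\delta<v-u$. Writing $F_t$ and $G_t$ for the sublevel sets of $f_u\circ\phi$ and $f_v$, we have
\[
F_{3+v-\delta}\subseteq G_{3+v}\subseteq G_7\subseteq F_8\subseteq G_9 .
\]
The inclusions $F_{3+v-\delta}\subseteq F_8$ and $G_7\subseteq G_9$ are homotopy equivalences. So $F_{3+v-\delta}\subseteq G_9$ is onto on $\pi_1$, and hence so is $G_{3+v}\subseteq G_9$. This contradicts the choice of $N$. The case $u>v$ follows on replacing $\phi$ by its inverse.
\end{proof}

\begin{proposition}\label{prop:mobius}
Let $M$ be a non-orientable surface and suppose that $\Bbbk$ does not have characteristic $2$. There is a segment of smooth functions in $\Cont$ with constant barcode and non-constant maximum.
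\end{proposition}
\begin{proof}
Let $P$ be a M\"obius band disjoint from $\partial M$. Choose a smooth $h\in\Cont$ that attains its maximum $c$ on a whole neighborhood of $P$. Let $\beta$ be smooth, equal to $1$ on $P$, strictly decreasing to $0$ along an outer collar inside that neighborhood, and zero elsewhere. For $u\in[0,1]$ the function $h+u\beta$ has maximum $c+u$. Its sublevel sets are those of $h$, except for $c<s\le c+u$, where $M$ is replaced by the complement of a closed M\"obius band. The inclusion of this complement in $M$ is a homology isomorphism, because $H_*(P,\partial P;\Bbbk)=\tilde H_*(\R P^2;\Bbbk)=0$.
\end{proof}

\begin{theorem}\label{thm:iff}
The equality $\Comp=\overline{\Orb(f)}$, where $D=\PH(f)$, holds for every $f\in\Cont$ if and only if $d\le2$ and $M$ is $\Bbbk$-orientable.
\end{theorem}
\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. In every other case, Proposition~\ref{prop:high} or~\ref{prop:mobius} gives a path component of a fiber that meets uncountably many orbit closures.
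\end{proof}

\end{document}
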